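\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\MB}{\mathrm{Med}\mbox{-}\mathrm{bias}}
\newcommand{\hth}{\widehat{\theta}}

\title{\bf Median Regularity and Rate-Optimal Honest Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Honest confidence intervals for a functional are known to exist exactly when a median regular estimator exists. We prove a version of this equivalence that keeps track of accuracy. In any model, honest intervals exist at a given rate if and only if median regular estimators exist at every slower rate. For affine functionals on convex models, we give a necessary and sufficient condition for the optimal rate itself to be attained. The condition fails at every rate $n^{-a}$ with $0<a<1/2$, and for the mean under a second moment bound. In these problems we determine, up to constants, the best accuracy at each sample size and each level of median bias.
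\end{abstract}

\section{Introduction}
An estimator is median regular if its median bias tends to zero uniformly over the model. \citet{kbw2022} introduced this notion and proved that such an estimator exists if and only if uniformly valid (honest) inference is possible. Their theorem concerns existence only, and existence can be cheap. If the functional is bounded, a fair coin toss between its infimum and its supremum is exactly median unbiased. They left open how the accuracy of intervals and of median regular estimators are related, and how to pass optimally from one to the other.

One would like the equivalence to hold rate by rate, so that honest intervals of width $O(\rho_n)$ exist if and only if some median regular estimator has error $O(\rho_n)$. We show that this is true in every model up to a factor that diverges arbitrarily slowly (Theorem~\ref{thm:general}). The factor cannot be removed. For example, Chebyshev's inequality gives honest intervals of width $O(n^{-1/2})$ for the mean of a distribution with second moment at most one. Yet no median regular estimator for this model is $\sqrt n$-consistent, even at the single distribution $N(0,1/2)$.

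This raises two questions: how large is the loss, and when is there none? We study both for affine functionals on convex models. Theorem~\ref{thm:finite} gives finite sample bounds, which show that at polynomial nonparametric rates a median bias of $\delta$ costs a factor of order $\log(1/\delta)$ in sample size. Theorem~\ref{thm:criterion} answers the second question completely. A rate-optimal median regular estimator exists if and only if either the optimal rate is extremely slow, in a precise sense, or some rate-optimal estimator is uniformly asymptotically normal.

Earlier work on the accuracy of median unbiased estimators, and of the intervals built from them, includes the parametric efficiency bounds of \citet{pfanzagl1970} and the width analyses of \citet{hulc} and \citet{paul2024}. Conflicts between small mean bias and optimal rates are studied by \citet{liubrown1993}, \citet{low1995}, \citet{pfanzagl2001} and \citet{derumigny2023}. Two papers are closest to our negative results. \citet{pfanzagl2000} gives impossibility results for estimators and confidence limits with locally uniform limiting behavior at nonparametric rates. \citet{hirano2012} rule out locally asymptotically quantile unbiased estimators of nondifferentiable functionals. We therefore do not claim as new the bare fact that a requirement of this kind can exclude the optimal rate. The contributions here are the equivalence with rates, the necessary and sufficient condition, and the size of the loss.

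\section{Definitions and Main Results}
The data $X_1,\ldots,X_n$ are independent with common distribution $P\in\cP$, and $\theta(P)$ is a real functional. Estimators and interval endpoints are real valued and may be randomized. We write $Pg=\int g\,dP$ and
\[
\MB_P(\hth_n)=\Big(\frac12-\min\big\{\PP_P(\hth_n\le\theta(P)),\,\PP_P(\hth_n\ge\theta(P))\big\}\Big)_+.
\]
The median bias of an estimator over $\cP$ is the supremum of this quantity over $P\in\cP$.

\begin{definition}
An estimator sequence is \textbf{median regular} if its median bias over $\cP$ tends to zero. A sequence of intervals $I_n$ is \textbf{honest at level $\gamma$} if $\limsup_n\sup_{P\in\cP}\PP_P(\theta(P)\notin I_n)\le\gamma$.
\end{definition}

\begin{definition}
A \textbf{rate} is a sequence of maps $\rho_n:\cP\to(0,\infty)$ such that, for every integer $B\ge1$, $\limsup_n\sup_{P}\rho_{\lfloor n/B\rfloor}(P)/\rho_n(P)<\infty$. For any sequence of positive maps $\rho_n$, we write $W_n=O_{\cP}(\rho_n)$ if
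\[
\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{P\in\cP}\PP_P\big(|W_n|>K\rho_n(P)\big)=0.
\]
\end{definition}
A rate may depend on the unknown $P$, so adaptive procedures are covered.

\begin{thm}\label{thm:general}
For any model $\cP$, functional $\theta$ and rate $\rho_n$, the following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item For some $\gamma\in(0,1/2)$, there are honest intervals at level $\gamma$ with width $O_{\cP}(\rho_n)$.
\item For every $\gamma\in(0,1)$, there are honest intervals at level $\gamma$ with width $O_{\cP}(\rho_n)$.
\item For some (equivalently, every) $\delta\in(0,1/2)$, there is an estimator with error $O_{\cP}(\rho_n)$ and $\limsup_n\sup_P\MB_P(\hth_n)\le\delta$.
\item For every sequence of positive numbers $a_n\to\infty$, there is a median regular estimator with error $O_{\cP}(a_n\rho_n)$.
\end{enumerate}
\end{thm}
Every sequence of finite intervals or estimators obeys some sufficiently large rate. Forgetting $\rho_n$ therefore gives back the qualitative equivalence of \citet{kbw2022} for finite procedures. The remaining results concern the factor $a_n$.

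\begin{definition}
The pair $(\cP,\theta)$ is a \textbf{convex problem} if $\cP$ is convex and dominated by a $\sigma$-finite measure $\mu$, the functional $\theta$ is affine, and $D=\sup_{\cP}\theta-\inf_{\cP}\theta\in(0,\infty)$. Its \textbf{modulus} is
\[
r(x)=\sup\big\{\theta(P)-\theta(Q):P,Q\in\cP,\ \Delta(P,Q)\le 1/x\big\},\qquad \Delta(P,Q)=\frac12\int\frac{(dP-dQ)^2}{dP+dQ},
\]
for $x>0$. We write $r_n=r(n)$.
\end{definition}
Le Cam's divergence $\Delta$ is within a factor two of the squared Hellinger distance. The sequence $r_n$ is the familiar minimax rate for estimation and for interval width \citep{donoholiu2,juditsky2009,polyanskiywu}. Theorem~\ref{thm:finite} with $\delta=1/4$ shows in particular that statement (1) above holds with $\rho_n=r_n$.

\begin{definition}
For $0\le\delta\le1/2$, let $R_n(\delta)$ be the infimum of all $t>0$ for which some estimator has median bias at most $\delta$ over $\cP$ and satisfies $\sup_P\PP_P(|\hth_n-\theta(P)|>t)\le1/4$.

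Call a measurable function $g$ an \textbf{$(n,\delta,s)$-representer} if
\[
\sup_{P\in\cP}|Pg-\theta(P)|\le\delta s,\qquad \sup_{P\in\cP}\Var_P(g)\le ns^2,\qquad \sup g-\inf g\le ns.
\]
Let $S_n(\delta)$ be the infimum of all $s>0$ for which one exists, with $\inf\emptyset=\infty$.
\end{definition}
Thus $R_n(\delta)$ is the best accuracy under a constraint on the median bias. The quantity $S_n(\delta)$ is the best stochastic error of a sample average $n^{-1}\sum_ig(X_i)$ that is undersmoothed until its bias is a fraction $\delta$ of that error. It is finite for $\delta>0$, since $g$ may be constant.

\begin{thm}\label{thm:finite}
There are universal constants $c,C>0$ such that, for every convex problem, every $n\ge1$ and every $0<\delta\le1/4$,
\begin{equation}\label{eq:sandwich}
c\,r\Big(\frac{n}{\log(e+S_n(\delta)/r_n)}\Big)~\le~R_n(\delta)~\le~C\min\Big\{S_n(\delta),\ r\Big(\frac{n}{\log(1/\delta)}\Big)\Big\}.
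\end{equation}
For exactly median unbiased estimators,
\begin{equation}\label{eq:exact}
c\min\{S_n(0),D\}~\le~R_n(0)~\le~C\min\{S_n(0),D\}.
\end{equation}
\end{thm}
By~\eqref{eq:exact}, $R_n(0)\to0$ if and only if $\theta(P)=Pg$ on $\cP$ for a bounded function $g$. In that case $R_n(0)=O(n^{-1/2})$.

\begin{thm}\label{thm:criterion}
In a convex problem, a median regular estimator with error $O_{\cP}(r_n)$ exists if and only if one of the following holds:
\[
\mathrm{(F)}\quad\sup_{K\ge1}\limsup_{n\to\infty}\frac{r(n/K)}{r_n}<\infty,
\qquad\qquad
\mathrm{(U)}\quad\sup_{0<\delta\le1/2}\limsup_{n\to\infty}\frac{S_n(\delta)}{r_n}<\infty.
\]
Condition $\mathrm{(U)}$ is equivalent to the existence of an estimator $\hth_n$, a constant $C_0$ and numbers $0<\sigma_n(P)\le C_0r_n$ such that
\begin{equation}\label{eq:normal}
\sup_{P\in\cP}\sup_{t\in\mathbb R}\Big|\PP_P\Big(\frac{\hth_n-\theta(P)}{\sigma_n(P)}\le t\Big)-\Phi(t)\Big|\to0.
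\end{equation}
Moreover, $\mathrm{(F)}$ implies $r_n=n^{-o(1)}$ and $\mathrm{(U)}$ implies $r_n=n^{-1/2+o(1)}$.
\end{thm}
Condition (F) says that the modulus is flat, as it is for logarithmic rates. Condition (U) says that undersmoothing is free. Outside the flat case, median regularity reaches the optimal rate only when uniform asymptotic normality does.

\paragraph{Sharp orders.} The bounds can be matched in the standard examples. In (a) and (b) below, the constants do not depend on $n\ge1$ or $\delta\in(0,1/4]$.

\begin{cor}\label{cor:examples}
\begin{enumerate}[label=(\alph*)]
\item Suppose that in a convex problem $r(Kx)\ge c_0K^{-a}r(x)$ for all $K,x\ge1$, where $a<1/2$ and $c_0>0$. Then $R_n(\delta)\asymp r(n/\log(1/\delta))$.
\item Let $\cP_p$ consist of the distributions on $\mathbb R$ with a Lebesgue density and $\EE|X|^p\le1$, and let $\theta$ be the mean. Then
\[
R_n(\delta)\asymp
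\begin{cases}
\min\{1,\ n^{-1}\log(1/\delta)\}^{1-1/p},&1<p\le2,\\[2pt]
\min\{1,\ n^{-1}\log(e+n^{1-p/2}/\delta)\}^{1/2},&2\le p<\infty.
\end{cases}
\]
\item If $\hth_n$ is median regular for the mean over $\cP_2$, then $\sqrt n\,|\hth_n-\theta(P)|\to\infty$ in probability under every $P\in\cP_2$ with $\EE_PX^2<1$.
\end{enumerate}
\end{cor}
Part (a) covers every modulus $r(x)\asymp x^{-a}$ with $0<a<1/2$. An example is the value at a point of a $\beta$-H\"older density, for which $a=\beta/(2\beta+1)$ \citep{donoholiu3}. Undersmoothing costs a power of $1/\delta$ in these problems, whereas the optimal estimator pays only a power of $\log(1/\delta)$. Part (b) shows that for $p>2$ the median bias can be reduced at no cost down to order $n^{1-p/2}$, and no further.

\section{Proofs}
\subsection{Intermediate Lemmas}
The first lemma constructs an exactly median unbiased estimator of a bounded mean, with an error governed by the variance. It uses a betting martingale in the sense of \citet{waudby2024}. Related fixed-horizon strategies, with randomized thresholds, are used for confidence intervals by \citet{voracek2025} and \citet{martinez2026}.

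\begin{lemma}\label{lem:martingale}
Let $Y_1,\ldots,Y_n$ be i.i.d.\ in a known compact interval $T$, with mean $\xi$ and variance $v$. Let $\lambda>0$ satisfy $\lambda|T|\le1/4$. There is an estimator $\widehat\xi$ such that, for all $t\in T$ and $d>0$,
\[
\min\{\PP(\widehat\xi\le t),\PP(\widehat\xi\ge t)\}\ge\frac12-\frac{n\lambda|t-\xi|}{4},
\qquad
\PP(|\widehat\xi-\xi|>d)\le2\exp\Big(2n\lambda^2v-\frac{n\lambda d}{2}\Big).
\]
\end{lemma}
\begin{proof}
For $t\in T$, put $u_i=\lambda(t-Y_i)$ and define
\[
F_0(t)=\tfrac12,\qquad F_i(t)=F_{i-1}(t)+F_{i-1}(t)\{1-F_{i-1}(t)\}\,u_i.
\]
For $|u|\le1/4$, the map $f\mapsto f+f(1-f)u$ is an increasing bijection of $(0,1)$, and it is increasing in $u$. Hence $F_n$ is a nondecreasing function from $T$ to $(0,1)$. Draw an independent uniform variable $U$. Let $\widehat\xi=\inf\{t\in T:F_n(t)\ge U\}$, or $\max T$ if this set is empty. Then
\[
\PP(\widehat\xi\le t)\ge\EE F_n(t),\qquad \PP(\widehat\xi\ge t)\ge1-\EE F_n(t).
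\]
By independence, $\EE F_n(t)-1/2=\lambda(t-\xi)\sum_{i}\EE[F_{i-1}(t)\{1-F_{i-1}(t)\}]$. This gives the first claim.

For the upper tail we may assume $t=\xi+d\in T$, so that $\lambda d\le1/4$. The odds $O_i=(1-F_i(t))/F_i(t)$ satisfy
\[
\frac{O_i}{O_{i-1}}=1-\frac{u_i}{1+(1-F_{i-1}(t))u_i}\le1-u_i+2u_i^2.
\]
The right side is independent of the past and has mean $1-\lambda d+2\lambda^2(v+d^2)\le1-\lambda d/2+2\lambda^2v$. Therefore
\[
\PP(\widehat\xi>t)\le\EE[1-F_n(t)]\le\EE O_n\le\exp(2n\lambda^2v-n\lambda d/2).
\]
The lower tail follows by exchanging $F_i$ with $1-F_i$ and $u_i$ with $-u_i$.
\end{proof}

The next lemma reduces the median bias by choosing a random endpoint of the interquartile range of batch estimates. The random endpoint is the device of \citet{kbw2022}, and quartiles of batch means appear in \citet{devroye2016}.

\begin{lemma}\label{lem:upper}
Let $g$ be an $(m,\eta,s)$-representer with $0\le\eta\le1/2$.
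\begin{enumerate}[label=(\alph*)]
\item Some estimator based on $m$ observations has median bias at most $\eta/32$ and satisfies $\PP_P(|\hth-\theta(P)|>(K+1)s)\le3e^{-K/16}$ for all $P$ and all $K>0$.
\item If $B=4k$ for an integer $k\ge1$, some estimator based on $Bm$ observations has median bias at most $\eta e^{-B/20}$ and satisfies $\PP_P(|\hth-\theta(P)|>64s)\le\min\{1/4,e^{-B/15}\}$ for all $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Lemma~\ref{lem:martingale} to $Y_i=g(X_i)$ with $T=[\inf g-\eta s,\sup g+\eta s]$ and $\lambda=1/(8ms)$. Here $|T|\le2ms$, $\theta(P)\in T$, $|\theta(P)-\xi|\le\eta s$ and $v\le ms^2$. Take $t=\theta(P)$ and $d=Ks$.

(b) Compute the estimator of (a) on $B$ disjoint batches. Return the $k$-th smallest or the $k$-th largest value, each with probability $1/2$. Let $\pi\le1/2+\eta/32$ be the probability that one batch estimate is strictly below $\theta(P)$. The output is strictly below $\theta(P)$ with probability
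\[
h(\pi)=\tfrac12\big\{\PP(\mathrm{Bin}(B,\pi)\ge k)+\PP(\mathrm{Bin}(B,\pi)\ge3k+1)\big\}.
\]
The function $h$ is increasing and $h(1/2)=1/2$. For $1/2\le\pi\le9/16$, both $k-1$ and $3k$ are at distance at least $3(B-1)/16$ from $(B-1)\pi$. Hoeffding's inequality gives
\[
h'(\pi)=\tfrac B2\,\PP\big(\mathrm{Bin}(B-1,\pi)\in\{k-1,3k\}\big)\le Be^{-(B-1)/15}\le24e^{-B/20}.
\]
So the output is strictly below $\theta(P)$ with probability at most $1/2+\eta e^{-B/20}$. The other side is symmetric.

By (a), each batch errs by more than $64s$ with probability at most $1/16$. The output does so only if at least $B/4$ batches do. Markov's and Hoeffding's inequalities bound this probability by $1/4$ and $e^{-B/15}$, respectively.
\end{proof}

The next two lemmas concern a convex problem. We write $\TV$ for total variation distance and set
\[
\Omega_n(\eta)=\sup\{\theta(P)-\theta(Q):P,Q\in\cP,\ \TV(P^n,Q^n)\le\eta\}.
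\]

\begin{lemma}\label{lem:basic}
Let $0<\delta\le1/2$.
\begin{enumerate}[label=(\alph*)]
\item The function $r$ is nonincreasing, $r(x)=D$ for $x\le1$, and $\sqrt x\,r(x)$ is nondecreasing.
\item We have $0<\Omega_n(\delta)\le\sqrt2\,r_n$ and $R_n(\delta)\ge r_n/9$.
\item We have $r(n/\delta^2)\le4\delta S_n(\delta)$. If $P,Q\in\cP$ and $\TV(P,Q)\le\delta/n$, then $\theta(P)-\theta(Q)\le3\delta S_n(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\bar P=(P+Q)/2$, so that $\Delta(P,Q)=\chi^2(P\|\bar P)\le\TV(P,Q)\le1$.

(a) The first two claims are immediate. For $0<u\le1$, replacing $P,Q$ by $\bar P\pm u(P-Q)/2$ multiplies $\Delta$ by $u^2$ and the gap in $\theta$ by $u$. Hence $r(x/u^2)\ge u\,r(x)$.

(b) With $h^2=1-\int\sqrt{dP\,dQ}$ we have $h^2\le\Delta\le2h^2$. The usual Hellinger bounds for products then give
\[
1-e^{-n\Delta/2}\le\TV(P^n,Q^n)\le\sqrt{2n\Delta}.
\]
Thus $0<r(2n/\delta^2)\le\Omega_n(\delta)\le r(n/2)\le\sqrt2\,r_n$. Suppose an estimator is within $t$ of the target with probability at least $3/4$ on $\cP$. Then any pair with $\theta(P)-\theta(Q)>2t$ has $\TV(P^n,Q^n)\ge1/2$. Pairs with $\Delta\le1/(18n)$ have $\TV(P^n,Q^n)\le1/3$, so $2t\ge r(18n)\ge r_n/\sqrt{18}$.

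(c) For an $(n,\delta,s)$-representer, $\theta(P)-\theta(Q)\le2\delta s+(P-Q)g$. Now use $(P-Q)g\le2\sqrt{\Delta\Var_{\bar P}(g)}\le2s\sqrt{n\Delta}$ and $(P-Q)g\le ns\,\TV(P,Q)$.
\end{proof}

Dualizing a two-point bound to obtain a linear estimator is the method of \citet{juditsky2009} and \citet{polyanskiywu}. We need a version that controls the bias, variance and range separately. For $P,Q,H\in\cP$ and $\nu=P-Q$, let
\[
N_H(\nu)=\sup\{\nu g:\ |g|\le n,\ \Var_H(g)\le n\}.
\]
We use the following minimax theorem \citep{fan1953}. Let a real function $L(g,y)$ be convex and lower semicontinuous in $g$ on a compact convex Hausdorff set, and concave in $y$ on a convex set. Then $\min_g\sup_yL=\sup_y\min_gL$.

\begin{lemma}\label{lem:dual}
\begin{enumerate}[label=(\alph*)]
\item Let $P_0\in\cP$ satisfy $P_0\ge H/2$, and let $1\le m\le n$. Then $\nu^{[m]}=\sum_{i=1}^mP_0^{i-1}\otimes\nu\otimes P_0^{m-i}$ satisfies $|\nu^{[m]}(A)|\le N_H(\nu)$ for every measurable $A$.
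\item Let $s>0$ and $0\le\eta\le1/2$. If $\theta(P)-\theta(Q)\le2\eta s+sN_H(P-Q)$ for all $P,Q,H\in\cP$, then $S_n(\eta)\le2s$.
\item For $0<\eta\le1/2$, we have $S_n(\eta)\le2\Omega_n(\eta)/\eta$. In particular, $S_n(1/2)<6r_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $g_i(x)$ be the $P_0^{m-1}$-probability of the section of $A$ at $x_i=x$, and let $g=\sum_ig_i$. Then $\nu^{[m]}(A)=\nu g$ and $0\le g\le m$. Under $P_0^m$, the variables $g_i(X_i)-P_0^m(A)$ are projections of $1_A-P_0^m(A)$ onto mutually orthogonal subspaces. Hence $\sum_i\Var_{P_0}(g_i)\le1/4$, and $\Var_H(g)\le2\Var_{P_0}(g)\le m/2$. So both $g$ and $-g$ are allowed in the definition of $N_H$.

(b) Fix $\eta'>\eta$. On the weak-$*$ compact set $\{g\in L^\infty(\mu):|g|\le ns\}$, consider
\[
L(g;P,Q,H)=\theta(P)-\theta(Q)-(P-Q)g+\frac{\eta'}{ns}\Var_H(g).
\]
The variance equals $\min_cH(g-c)^2$, so it is concave in $H$. It also equals $\sup_f\{2\,\mathrm{Cov}_H(g,f)-\Var_H(f)\}$ over bounded $f$, so it is convex and weak-$*$ lower semicontinuous in $g$. Restricting to $\Var_H(g)\le ns^2$ and using the hypothesis shows that $\min_gL\le3\eta's$ for each $(P,Q,H)$.

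By the minimax theorem, a single $g$ has $L\le3\eta's$ for all $(P,Q,H)$. Taking $P=Q$, or dropping the variance term, gives
\[
\sup_H\Var_H(g)\le3ns^2,\qquad \sup_{P,Q}\{\theta(P)-\theta(Q)-(P-Q)g\}\le3\eta's.
\]
The sets of such $g$ are compact and decrease as $\eta'\downarrow\eta$, so one $g$ works with $\eta'=\eta$. Choose a version bounded by $ns$ everywhere, and add a constant so that $|Pg-\theta(P)|\le3\eta s/2$ on $\cP$. The result is an $(n,\eta,2s)$-representer.

(c) Given $P,Q,H$, let $u=\min\{1,2\eta/N_H(\nu)\}$, $Q'=(H+Q)/2$ and $P'=Q'+u\nu/2$. The segment from $Q'$ to $P'$ lies in $\cP$ and dominates $H/2$. Differentiating the product measure along this segment and applying (a) gives $\TV(P'^{\,n},Q'^{\,n})\le uN_H(\nu)/2\le\eta$. Thus $\theta(P)-\theta(Q)\le2\Omega_n(\eta)/u$. The hypothesis of (b) therefore holds with $s=\Omega_n(\eta)/\eta$. The last claim follows from Lemma~\ref{lem:basic}(b).
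\end{proof}

The last lemma drives the lower bounds. If the functional can be increased almost undetectably, a nearly median unbiased estimator must avoid a short window just above the truth. Sliding this window along a segment of distributions makes it avoid a much longer one.

\begin{lemma}\label{lem:escape}
Let $P_t\in\cP$, $|t|\le w$, be affine in $t$, with $\theta(P_t)=\theta(P_0)+t$ and $1+\chi^2(P_0^n\|P_{\pm w}^n)\le V$. Let $0<b\le w/2$ and $\eta>0$. Suppose that for each $t$ there is $Q_t\in\cP$ with $\theta(Q_t)\ge\theta(P_t)+b$ and $\TV(P_t^n,Q_t^n)\le\eta$. Then every estimator with median bias at most $\eta$ over $\cP$ satisfies
\[
\PP_{P_0}\big(|\hth_n-\theta(P_0)|\le w/2\big)\le7\sqrt{V\eta w/b}.
\]
\end{lemma}
\begin{proof}
Put $Z=\hth_n-\theta(P_0)$. We have $\PP_{P_t}(Z\le t)\ge1/2-\eta$ and
\[
\PP_{P_t}(Z\ge t+b)\ge\PP_{Q_t}(\hth_n\ge\theta(Q_t))-\eta\ge1/2-2\eta.
\]
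Hence $\PP_{P_t}(t<Z<t+b)\le3\eta$.

Let $f_t$ be the likelihood of the sample under $P_t$, computed from densities that are affine in $t$. Then $\log f_t$ is concave in $t$, so $f_t\ge\min\{f_{-w},f_w\}$. For $M>0$, let $E=\{f_0\le M\min(f_{-w},f_w)\}$. Markov's inequality gives $\PP_{P_0}(E^c)\le2V/M$. On $E$ we have $f_0\le Mf_t$ for all $t$ simultaneously.

If $|Z|\le w/2$, the values of $t$ with $t<Z<t+b$ form a subinterval of $[-w,w]$ of length $b$. By Fubini's theorem,
\[
b\,\PP_{P_0}(|Z|\le w/2,\,E)\le M\int_{-w}^w\PP_{P_t}(t<Z<t+b)\,dt\le6M\eta w.
\]
The probability in question is thus at most $6M\eta w/b+2V/M$. Minimize over $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
We pass through an auxiliary statement:
\begin{enumerate}
\item[(0)] There are $\pi>1/2$, $K<\infty$ and intervals $I_n$ such that, for all large $n$ and all $P$, with probability at least $\pi$ we have $\theta(P)\in I_n\subseteq[\theta(P)\pm K\rho_n(P)]$.
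\end{enumerate}
Clearly (2) $\Rightarrow$ (1) $\Rightarrow$ (0).

\paragraph{(3) for some $\delta$ $\Rightarrow$ (1):} Take the convex hull of the estimates from $B$ disjoint batches, as in \citet{hulc}. Its miscoverage is at most $2(1/2+\delta+o(1))^B$, whose limit is below $1/2$ for large fixed $B$. Its width is at most twice the largest of the $B$ errors, and so is $O_{\cP}(\rho_n)$.

\paragraph{(4) $\Rightarrow$ (0):} Let $K_n\in[0,\infty]$ be the infimum of all $K$ for which some estimator based on $n$ observations has median bias at most $1/16$ and satisfies $\sup_P\PP_P(|\hth_n-\theta(P)|>K\rho_n(P))\le1/16$. Statement (4) gives $K_n=O(a_n)$ for every $a_n\to\infty$.

Suppose $K_n\to\infty$ along a subsequence. Taking $a_n=\min\{n,\sqrt{1+K_n}\}$ on that subsequence and $a_n=n$ elsewhere gives a contradiction. So $\limsup_nK_n<\infty$. The convex hull of four such estimates, computed on disjoint batches, satisfies (0) with $\pi=1-2(9/16)^4-4/16>1/2$.

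\paragraph{(0) $\Rightarrow$ (2), (4), and (3) for every $\delta$:} We intersect intervals across confidence levels, following \citet{devroye2016}. For each odd $B\le\sqrt n$, compute the interval in (0) on $B$ disjoint batches of size $\lfloor n/B\rfloor$. Let $I_{n,B}$ run from the median of the left endpoints to the median of the right endpoints. Put $\kappa=2(\pi-1/2)^2$. For large $n$, Hoeffding's inequality shows that the event
\[
E_B=\big\{\theta(P)\in I_{n,B}\subseteq[\theta(P)\pm K\rho_{\lfloor n/B\rfloor}(P)]\big\}
\]
has probability at least $1-e^{-\kappa B}$, for all such $B$ and all $P$.

For the largest $B$, set $J_{n,B}=I_{n,B}$. Proceeding downward, obtain $J_{n,B}$ by projecting both endpoints of $I_{n,B}$ onto $J_{n,B+2}$. These intervals are nonempty and nested. On $\bigcap_{B'\ge B}E_{B'}$ we have $J_{n,B}=\bigcap_{B'\ge B}I_{n,B'}$. Therefore
\begin{equation}\label{eq:nested}
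\PP_P\big(\theta(P)\in J_{n,B}\subseteq[\theta(P)\pm K\rho_{\lfloor n/B\rfloor}(P)]\big)\ge1-\epsilon_B,\qquad \epsilon_B=\frac{e^{-\kappa B}}{1-e^{-\kappa}}.
\end{equation}

Fix an odd $B_0$. Since $J_{n,B_0}\subseteq J_{n,B}$ for every $B\ge B_0$, inequality~\eqref{eq:nested} shows that both endpoints of $J_{n,B_0}$ have error $O_{\cP}(\rho_n)$. The interval is honest at level $\epsilon_{B_0}$, and an endpoint chosen by a fair coin has median bias at most $\epsilon_{B_0}/2$. Taking $B_0$ large proves (2) and (3).

For (4), let odd $B_n\le\sqrt n$ tend to infinity so slowly that $\sup_P\rho_{\lfloor n/B_n\rfloor}(P)/\rho_n(P)\le a_n$ eventually. By~\eqref{eq:nested}, a random endpoint of $J_{n,B_n}$ is median regular and has error $O_{\cP}(a_n\rho_n)$. \qed

\subsection{Proof of Theorem~\ref{thm:finite}}
\paragraph{Upper bounds.} Lemma~\ref{lem:upper}(a) gives $R_n(\delta)\le64S_n(\delta)$, also for $\delta=0$. A fair coin toss between $\inf\theta$ and $\sup\theta$ gives $R_n(\delta)\le D$.

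For $\delta>0$, let $B$ be the smallest multiple of four that is at least $20\log(1/\delta)$. Then $B\le23\log(1/\delta)$. If $B\le n$, put $m=\lfloor n/B\rfloor\ge n/(2B)$. Lemmas~\ref{lem:upper}(b), \ref{lem:dual}(c) and \ref{lem:basic}(a) give
\[
R_n(\delta)\le64S_m(1/2)\le384\,r_m\le C\,r(n/\log(1/\delta)).
\]
If $B>n$, then $r(n/\log(1/\delta))\ge r(23)\ge D/5$, and the coin toss suffices.

\paragraph{The lower bound in~\eqref{eq:sandwich}.} Put $\Lambda=S_n(\delta)/r_n$. If $\Lambda\le24^4$, the bound follows from Lemma~\ref{lem:basic}(a) and (b). Assume $\Lambda>24^4$ and set $L=\log\Lambda$. By Lemmas~\ref{lem:dual}(c) and~\ref{lem:basic}(b),
\[
\delta\Lambda r_n/2\le\Omega_n(\delta)\le\sqrt2\,r_n,
\]
so $\delta\le3/\Lambda$. Choose $P^*,Q^*\in\cP$ with $\TV(P^{*n},Q^{*n})\le\delta$ and $\theta(Q^*)-\theta(P^*)\ge\delta\Lambda r_n/4$. Choose also $P_+,P_-\in\cP$ with $\Delta(P_+,P_-)\le L/n$ such that $w=\{\theta(P_+)-\theta(P_-)\}/8$ satisfies
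\[
r(n/L)/16\le w\le r(n/L)/8\le\sqrt L\,r_n/8.
\]
For $|t|\le w$, define
\[
H_t=\frac{P_++P_-}{2}+\frac{t}{4w}(P_+-P_-),\qquad P_t=\frac{P^*+H_t}{2},\qquad Q_t=\frac{Q^*+H_t}{2}.
\]
These distributions lie in $\cP$, and $\theta(P_t)=\theta(P_0)+t$. Since $P_t\ge(P_++P_-)/8$, we have $\chi^2(P_0\|P_{\pm w})\le\Delta(P_+,P_-)/4$. Replacing each observation, with probability $1/2$, by a draw from $H_t$ sends $P^*$ to $P_t$ and $Q^*$ to $Q_t$. Hence $\TV(P_t^n,Q_t^n)\le\delta$.

Lemma~\ref{lem:escape} now applies with $\eta=\delta$, $V=e^{L/4}$ and $b=\min\{w/2,\delta\Lambda r_n/8\}$. Here
\[
\delta w/b\le\max\{2\delta,\sqrt L/\Lambda\}\le6e^{L/4}/\Lambda.
\]
So every estimator with median bias at most $\delta$ satisfies
\[
\PP_{P_0}\big(|\hth_n-\theta(P_0)|\le w/2\big)\le7\sqrt{6e^{L/2}/\Lambda}\le18\Lambda^{-1/4}<3/4.
\]
Thus $R_n(\delta)\ge w/2\ge r(n/L)/32\ge r(n/\log(e+\Lambda))/64$.

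\paragraph{The lower bound in~\eqref{eq:exact}.} Let $\hth_n$ be median unbiased on $\cP$, with $\sup_P\PP_P(|\hth_n-\theta(P)|>\epsilon)\le1/4$ for some $0<\epsilon\le D/32$. By Lemma~\ref{lem:dual}(b), it suffices to prove
\begin{equation}\label{eq:goal}
\theta(P)-\theta(Q)\le110\,\epsilon\,N_H(P-Q)\qquad\text{for all }P,Q,H\in\cP.
\end{equation}
Assume $\theta(P)>\theta(Q)$, and write $\nu=P-Q$ and $N=N_H(\nu)$. Pick $P_\pm\in\cP$ with $\theta(P_+)-\theta(P_-)>D/2$, and set $P_0=H/2+(P+Q+P_++P_-)/8$. Choose $t\in(\theta(P_0)+\epsilon,\theta(P_0)+2\epsilon)$ that is not an atom of $\hth_n$ under $P_0$. By absolute continuity, $t$ is not an atom under any mixture of these five distributions.

Let $\psi$ be the conditional probability of $\{\hth_n\le t\}$ given the sample, averaged over permutations of the sample. For a combination $M$ of the five distributions with real weights summing to one, put $G(M)=\int\psi\,dM^n-1/2$. This is a polynomial in the weights, and $\theta$ extends to an affine function of the weights.

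Median unbiasedness gives $G=0$ at all points of the hyperplane $\{\theta=t\}$ with positive weights. Such points exist: because $2\epsilon\le D/16$, one is $P_0+u(P_+-P_-)$ for some $0<u<1/8$. Being a polynomial, $G$ vanishes on the whole hyperplane. In particular,
\[
G(P_0+z\nu)=0,\qquad z=\frac{t-\theta(P_0)}{\theta(P)-\theta(Q)}.
\]
On the other hand, $G(P_0)\ge1/4$. By the symmetry of $\psi$,
\[
G(P_0+z\nu)-G(P_0)=\sum_{k=1}^n\binom nk c_kz^k,\qquad c_k=\int\psi\,d(\nu^k\otimes P_0^{n-k}).
\]
To bound $c_k$, take $m=\lfloor n/k\rfloor\ge n/(2k)$. Symmetry also gives
\[
m^kc_k=\int\psi\,d\big((\nu^{[m]})^{\otimes k}\otimes P_0^{n-km}\big).
\]
By Lemma~\ref{lem:dual}(a), the total variation norm of $\nu^{[m]}$ is at most $2N$. Hence $\binom nk|c_k|\le(4kN)^k/k!\le(4eN)^k$. It follows that $1/4\le\sum_{k\ge1}(4eNz)^k$, and so $4eNz\ge1/5$. Since $t-\theta(P_0)\le2\epsilon$ and $40e<110$, this proves~\eqref{eq:goal}. Thus $R_n(0)\ge\min\{D/32,S_n(0)/220\}$. \qed

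\subsection{Proof of Theorem~\ref{thm:criterion}}
Write $\phi(x)=\sqrt x\,r(x)$ and $\Lambda_n(\delta)=S_n(\delta)/r_n$. The function $\phi$ is nondecreasing, and $\Lambda_n$ is nonincreasing in $\delta$. Lemma~\ref{lem:basic}(c) can be restated as
\begin{equation}\label{eq:phi}
\phi(Jn)\le4\Lambda_n(J^{-1/2})\,\phi(n),\qquad J\ge4.
\end{equation}
When (F) or (U) is assumed, $A$ denotes a constant strictly larger than the supremum in that condition.

\paragraph{Necessity.} Suppose a median regular estimator has error $O_{\cP}(r_n)$. By Theorem~\ref{thm:finite}, there is a constant $C_1$ such that, for each $\delta\in(0,1/4]$ and all $n\ge n_0(\delta)$,
\[
r\big(n/\log(e+\Lambda_n(\delta))\big)\le C_1r_n.
\]
The constant $C_1$ does not depend on $\delta$. Since $r$ is nonincreasing, for $n\ge n_0(\delta)$ and any $K\ge1$,
\begin{equation}\label{eq:key}
r(n/K)>C_1r_n\quad\Longrightarrow\quad\Lambda_n(\delta)<e^K.
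\end{equation}

Assume that (F) fails. Then the set $\mathcal N=\{n:r(n/K)>C_1r_n\}$ is infinite for some integer $K\ge\max\{16,4C_1^2\}$. Fix an integer $j_0$ with $2^{j_0}>4e^K$. For large $n\in\mathcal N$, \eqref{eq:phi} and~\eqref{eq:key} give $\phi(K^{j_0}n)<2^{j_0}\phi(n)$. So $\phi(K^jn)<2\phi(K^{j-1}n)$ for some $1\le j\le j_0$. This means that
\[
r(K^{j-1}n)>\tfrac12\sqrt K\,r(K^jn)\ge C_1r(K^jn),
\]
that is, $K^jn\in\mathcal N$.

By induction, every large $m$ satisfies $n\le m\le K^{j_0}n$ for some $n\in\mathcal N$. Then
\[
r(m/K^{j_0+1})\ge r(n/K)>C_1r_n\ge C_1r_m.
\]
Applying~\eqref{eq:key} once more gives $\limsup_m\Lambda_m(\delta)\le\exp(K^{j_0+1})$ for every $\delta$. This is (U).

\paragraph{Sufficiency of (F).} Let multiples of four $B_n$ tend to infinity so slowly that $m=\lfloor n/B_n\rfloor$ satisfies $r_m\le Ar_n$ eventually. Apply Lemma~\ref{lem:upper}(b) to an $(m,1/2,6r_m)$-representer, which exists by Lemma~\ref{lem:dual}(c). The median bias tends to zero. The error is at most $384Ar_n$ with probability tending to one, uniformly in $P$.

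\paragraph{(U) $\Rightarrow$ \eqref{eq:normal}, and sufficiency of (U).} Fix an integer $K\ge2$ and let $m=\lceil n/K\rceil$. For large $n$ there is an $(m,1/K,s)$-representer $g$ with $s=Ar_m\le A\sqrt K\,r_n$. It satisfies
\[
|Pg-\theta(P)|\le\frac{Ar_n}{\sqrt K},\qquad\Var_P(g)\le2A^2nr_n^2,\qquad\sup g-\inf g\le\frac{2Anr_n}{\sqrt K}.
\]
Let $K=K_n\to\infty$ slowly. With independent standard normal variables $Z_i$, put
\[
\hth_n=\sum_{i=1}^n\Big(\frac{g(X_i)}{n}+\frac{r_nZ_i}{\sqrt n}\Big).
\]
Its variance $\sigma_n^2(P)$ lies between $r_n^2$ and $(1+2A^2)r_n^2$. Uniformly in $P$, its bias is $o(r_n)$ and the absolute third central moments of the summands add up to $o(r_n^3)$. The Berry--Esseen theorem gives~\eqref{eq:normal}. Any estimator satisfying~\eqref{eq:normal} is median regular and has error $O_{\cP}(r_n)$.

\paragraph{\eqref{eq:normal} $\Rightarrow$ (U).} Let $\epsilon_n$ be the left side of~\eqref{eq:normal} and fix $0<\eta\le1/4$. If $\TV(P^n,Q^n)\le\eta$ and $\theta(P)>\theta(Q)$, then
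\[
\Phi\Big(\frac{\theta(P)-\theta(Q)}{C_0r_n}\Big)-\epsilon_n\le\PP_Q(\hth_n\le\theta(P))\le\frac12+\epsilon_n+\eta.
\]
Hence $\limsup_n\Omega_n(\eta)/r_n\le C_0\Phi^{-1}(1/2+\eta)\le3C_0\eta$. Lemma~\ref{lem:dual}(c) gives $\limsup_n\Lambda_n(\eta)\le6C_0$, which proves (U).

\paragraph{The exponents.} Under (F), for each integer $K\ge2$ we have $r_n\le Ar_{Kn}$ eventually. Iterating shows that $\limsup_n\log(1/r_n)/\log n\le\log A/\log K$. Letting $K\to\infty$ and using $r_n\le D$ gives $r_n=n^{-o(1)}$. Under (U), inequality~\eqref{eq:phi} gives $\phi(Jn)\le4A\phi(n)$ eventually, for each $J\ge4$. The same argument, with $\phi(n)\ge D$, gives $\phi(n)=n^{o(1)}$. \qed

\subsection{Proof of Corollary~\ref{cor:examples}}
\paragraph{(a)} Lemma~\ref{lem:basic}(c) gives $S_n(\delta)/r_n\ge c_0\delta^{2a-1}/4$. So $\log(e+S_n(\delta)/r_n)\gtrsim\log(1/\delta)$, and the two sides of~\eqref{eq:sandwich} match by Lemma~\ref{lem:basic}(a).

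\paragraph{(b)} Put $q=\min\{p,2\}$. H\"older's inequality with respect to $P+Q$ gives $|\theta(P)-\theta(Q)|\le2\Delta(P,Q)^{1-1/q}$ on $\cP_p$. For $0<\epsilon\le1$, consider
\[
P=\mathrm{Unif}[-1,1],\qquad Q=(1-\epsilon)P+\epsilon\,\mathrm{Unif}[0,(2\epsilon)^{-1/p}].
\]
Both lie in $\cP_p$, $\Delta(P,Q)\le\TV(P,Q)\le\epsilon$, and their means differ by at least $\epsilon^{1-1/p}/4$. Together with $r(x)\ge D/\sqrt x$, this shows that $r(x)\asymp x^{-(1-1/q)}$ for $x\ge1$. The case $p<2$ now follows from (a).

Let $p\ge2$ and $\ell=\log(e+n^{1-p/2}/\delta)$. Lemma~\ref{lem:basic}(c), applied to the pair above with $\epsilon=\delta/n$, gives $S_n(\delta)/r_n\gtrsim(n^{1-p/2}/\delta)^{1/p}$. Theorem~\ref{thm:finite} then yields $R_n(\delta)\gtrsim\min\{1,\ell/n\}^{1/2}$.

For the upper bound, the identity function clipped to $[-\sqrt m,\sqrt m]$ has bias at most $m^{(1-p)/2}$. It is therefore an $(m,\eta,2/\sqrt m)$-representer with $\eta=m^{1-p/2}/2$. Choose a multiple of four $B\asymp\ell$ such that $(2B)^{p/2-1}e^{-B/20}\le e^{-\ell}$. If $B\le n$, take $m=\lfloor n/B\rfloor$. Then $\eta e^{-B/20}\le n^{1-p/2}e^{-\ell}\le\delta$, and Lemma~\ref{lem:upper}(b) gives $R_n(\delta)\lesssim\sqrt{\ell/n}$. If $B>n$, use $R_n(\delta)\le D\le2$.

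\paragraph{(c)} Write $\EE_PX^2=1-2\kappa$. Choose a bounded $\psi$ with $P\psi=0$ and $\EE_P[X\psi(X)]=1$, such as a multiple of the centered indicator of $\{X>\theta(P)\}$. Fix $K\ge1$ and $\eta\in(0,1/2)$, and put $w=K/\sqrt n$. For $|t|\le w$, define
\[
dP_t=(1+t\psi)\,dP,\qquad Q_t=\Big(1-\frac\eta n\Big)P_t+\frac\eta n\,\mathrm{Unif}\big[0,\sqrt{\kappa n/\eta}\,\big].
\]
For large $n$ these distributions lie in $\cP_2$, and the median bias of $\hth_n$ is at most $\eta$. Lemma~\ref{lem:escape} then applies with $V=\exp(2K^2P\psi^2)$ and $b=\sqrt{\kappa\eta/n}/4$. It gives
\[
\limsup_{n\to\infty}\PP_P\big(\sqrt n\,|\hth_n-\theta(P)|\le K/2\big)\le14\sqrt{VK}\,(\eta/\kappa)^{1/4}.
\]
Let $\eta\downarrow0$. Since $K$ is arbitrary, the claim follows. \qed

\section{Summary and Conclusions}
In every model, honest inference at a given rate is equivalent to estimation at that rate with median bias bounded away from $1/2$. Requiring the median bias to vanish costs at most an arbitrarily slowly diverging factor. In convex problems this factor is unavoidable unless the modulus is flat or undersmoothing is free. At polynomial nonparametric rates, a random endpoint of an interval formed from about $\log(1/\delta)$ batches is optimal up to constants among all estimators with median bias at most $\delta$.

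Some questions remain open. The two sides of~\eqref{eq:sandwich} need not match when the modulus is close to $x^{-1/2}$. In that range we have determined the order of $R_n(\delta)$ for $\delta=0$ and for the moment classes, but not for all convex problems and all $\delta>0$. We have not identified sharp constants. Finally, our criterion is limited to affine functionals. The population median, for instance, has an exactly median unbiased estimator that converges as fast as the central order statistics, whatever their rate. A criterion for general functionals must therefore take a different form.

\end{document}
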